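\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\im}{im}

\title{A Direct Proof of the Representation Theorem for Modal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghilardi and Marqu\`es proved that every small modal category embeds into a
category of relational $\bG$-sets, conservatively on subspaces. We give a short
proof of this theorem from the axioms. Models come from Deligne's refinement of
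inverse systems, and counterpart relations are given by one formula. No
doctrines, prime filters or completeness theorems are needed. The same refinement
gives a short proof of the representation theorem with quotients, and shows that
its Boolean hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Completeness of the modal logic $K$ rests on a short argument, which in the
Boolean case goes back to J\'onsson and Tarski~\cite{JT}. Take an operator on a
distributive lattice such that
\[
\Diamond(x\vee y)=\Diamond x\vee\Diamond y,\qquad \Diamond\bot=\bot,
\]
and a world satisfying $\Diamond s$. The elements $t$ for which $\Diamond t$ fails
at this world form an ideal not containing $s$. Any world that satisfies $s$ and
avoids the ideal can serve as a successor. In predicate logic a world is a whole
model, and one must also say which individuals of the successor are
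\emph{counterparts}~\cite{Lewis} of which individuals of the first world.

Categorical logic offers several settings for such arguments.
In~\cite{Reyes,MR} modalities are derived from a functor between two categories,
which ties them to $S4$. In~\cite{GMe} counterparts are interpreted in relational
presheaves, but completeness does not cover sorts that stand for subspaces. The
\emph{modal categories} of Ghilardi and Marqu\`es~\cite{GM} have neither
restriction. The main theorem of~\cite{GM}, which is Theorem~\ref{thm:main} below,
says that evaluation at all models embeds a small modal category into a category
of relational $\bG$-sets, conservatively on subspaces.

The proof in~\cite[\S4]{GM}, the only one we know of, has two layers. To obtain
models, it passes to a Lawvere doctrine, chooses a prime filter, realizes it by the
completeness theorem for coherent doctrines~\cite[Thm.~7.2]{vGM}, and converts the
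result back into a functor. To obtain counterparts, it introduces a closure operator
on arbitrary families of relations and proves three lemmas about it.

We shorten both layers. All that is needed from the first is an element of a model
that \emph{avoids a given ideal}, and this can be built in the category itself by
taking pullbacks. For the second, given suitable elements $a$ and $b$ of two models,
we declare $f(b)$ to be a counterpart of $f(a)$ whenever $f$ is an arrow defined on
a subspace containing both. One paragraph verifies that this works. The whole proof
quotes only elementary facts on factorization systems and directed colimits.

The ingredients have known sources. Our refinement lemma is the construction by
which Deligne found points of coherent toposes~\cite{Deligne}; see
also~\cite[\S7.4]{Johnstone} and the recent analysis in~\cite{DLR}. We use the same
ideal as~\cite{GM}, and our formula describes the relation that their closure
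operator generates from one pair. Partial maps and their continuity also appear in
the sequel~\cite{GM2} on topological semantics.

The method pays off further for quotients. In~\cite[\S6]{GM} the theorem is extended
to quotients in the Boolean case, by realizing specially designed types alternately
in two saturated models. We keep the saturation of the first model, but we build the
second model and the counterpart relation \emph{together}, by one more application of
the refinement lemma. The argument is much shorter and does not use negation.

Section~\ref{sec:back} recalls the definitions. Sections~\ref{sec:models}
and~\ref{sec:rep} contain the proof of the representation theorem.
Section~\ref{sec:quot}, on which that proof does not depend, deals with quotients,
and Section~\ref{sec:concl} collects some final comments.

\textbf{Notations.} `Lex' refers to finite limits. Lattices are bounded, finite
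joins include the empty one, and ideals contain $\bot$. We work with the axiom of
choice.

\section{Background on Modal Categories}\label{sec:back}

The notions of this section are those of~\cite{GM}. Let $\bE$ be a lex category with
a pullback-stable orthogonal factorization system $(\cE,\cM)$, where $\cM$ consists
of monos and contains the regular monos. The $\cM$-subobjects of $X$ are called
\emph{subspaces} and form a poset $\Sub(X)$. An arrow $f:X\to Y$ has an image
$\im f\in\Sub(Y)$, given by its factorization. We write $f^*$ for pullback along
$f$, and $\exists_fS$ for the image of $S\hookrightarrow X\to Y$.

\begin{definition}
$(\bE,\cM)$ is a \emph{modal category} if every $\Sub(X)$ is a distributive lattice
with an operator $\Diamond$, all the maps $\Diamond$ and $f^*$ preserve finite joins,
and
\begin{align}
\Diamond f^*T&\le f^*\Diamond T
 &&\text{for } f:X\to Y,\ T\in\Sub(Y),\tag{C}\label{C}\\
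\Diamond V&=u^*\Diamond\exists_uV
 &&\text{for } u:U\hookrightarrow X\text{ in }\cM,\ V\in\Sub(U).\tag{S}\label{S}
\end{align}
A \emph{modal morphism} is a lex functor preserving $\cE$, $\cM$, finite joins of
subspaces and $\Diamond$. It is an \emph{$\cM$-conservative embedding} if every arrow
of $\cM$ that it makes invertible is already invertible.
\end{definition}

Since $\cM$ is closed under composition, a subspace $V$ of a subspace $U$ of $X$ is
also a subspace of $X$. With subscripts showing where $\Diamond$ is computed,
\eqref{S} reads $\Diamond_UV=U\wedge\Diamond_XV$.

By orthogonality, $\im f\le T$ iff $f$ factors through $T$. By stability, images
commute with pullbacks. Call a finite family $(f_k:Y_k\to Y)_k$ a \emph{cover} if
$\bigvee_k\im f_k=\top$. Pullbacks of covers are then covers. Moreover, for a cover
$(f_k)$ and any $g:Y\to X$,
\begin{equation}\label{eq:cover}
\im g=\bigvee\nolimits_k\im(g\circ f_k),
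\end{equation}
because either side is below $T$ iff $\im f_k\le g^*T$ for all $k$.

\vskip 2mm\noindent{\bf Example.}
Let $\bG$ be a graph. A \emph{relational $\bG$-set} $X$ has a set $X_\alpha$ for each
vertex $\alpha$ and a relation $X_k\subseteq X_\alpha\times X_\beta$ for each edge
$k:\alpha\to\beta$. With families of relation-preserving functions as arrows, these
form a modal category $\Rel^{\bG}$. Finite limits are computed separately at each
vertex and edge. The class $\cE$ consists of the arrows that are surjective at each
vertex. Subspaces are families of subsets with the induced relations, and their joins
are unions. Finally, $a\in(\Diamond S)_\alpha$ iff $(a,b)\in X_k$ for some edge
$k:\alpha\to\beta$ and some $b\in S_\beta$. \hfill$\dashv$
\vskip 2mm

From now on $(\bE,\cM)$ is a small modal category, and $\kappa$ is an infinite cardinal
bounding the number of its arrows.

\section{Building Models}\label{sec:models}

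A \emph{model} is a lex functor $M:\bE\to\mathbf{Set}$ that sends $\cE$ to surjections
and finite joins of subspaces to unions. Nothing is required of $\Diamond$. For
$U\in\Sub(X)$ we regard $M(U)$ as a subset of $M(X)$, and we write $f(a)$ for $M(f)(a)$.

A \emph{system} in a category is a family of objects $(p_i)_{i\in I}$ with compatible
transition arrows $p_j\to p_i$ for $i\le j$, where $I$ is a directed poset of size at
most $\kappa$ with least element $0$. It \emph{meets} a family of arrows into $p_i$ if
some transition $p_j\to p_i$ factors through a member of the family.

Suppose that in a category with pullbacks some objects are declared \emph{good}, and
that each object carries at most $\kappa$ \emph{tasks}, a task being a family of arrows
into it. Given a system, a task on $p_i$ and $j\ge i$, we put
\[
K_j=\{\,\text{members } r\to p_i\text{ of the task}\mid p_j\times_{p_i}r\text{ is good}\,\}.
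\]

\begin{lemma}[Refinement]\label{lem:refine}
Assume that $\bigcap_{j\ge i}K_j\ne\emptyset$ for every system of good objects and every
task on one of its terms $p_i$. Then every good object is the term $p_0$ of a system of
good objects that meets all the tasks on all its terms.
\end{lemma}

\begin{proof}
Given a system of good objects and a task on $p_i$, pick $r\to p_i$ in
$\bigcap_jK_j$. For each $j\ge i$ add a new index $j'$ with
$p_{j'}=p_j\times_{p_i}r$. Let $l\le j'$ and $l'\le j'$ hold when $l\le j$, with the
transitions induced by the pullbacks. This is a larger system of good objects. It meets
the task through $p_{i'}\to p_i$, and so does every further extension.

A system has at most $\kappa$ tasks on its terms. Treat them one after the other, taking
unions at limit stages. Starting from the given object alone, perform $\omega$ such
rounds and take the union. At most $\kappa$ indices are created. Each appears in some
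round, and its tasks are met in the next.
\end{proof}

In our applications, the codomain of an arrow with good domain is always good. The sets
$K_j$ then decrease as $j$ grows. So \emph{for a finite task it suffices to check that
each $K_j$ is non-empty}.

\begin{lemma}\label{lem:model}
If a system $(B_i)$ in $\bE$ meets all the covers of its terms, then
$N=\varinjlim_i\bE(B_i,-)$ is a model.
\end{lemma}

\begin{proof}
$N$ is lex, as a directed colimit of representables. Let $(Y_k\to Y)$ be a cover and let
$h:B_i\to Y$ represent an element of $N(Y)$. The system meets the pullback of the cover
along $h$, so this element comes from some $N(Y_k)$. Thus covers go to jointly surjective
families. It remains to note that an arrow of $\cE$ is a cover by itself, and that a
finite join of subspaces is covered by these subspaces.
\end{proof}

By construction, the class of $h:B_i\to Y$ lies in $N(T)$, for $T\in\Sub(Y)$, iff some
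composite $B_j\to B_i\to Y$ factors through $T$.

\begin{proposition}\label{prop:avoid}
Let $\Delta$ be an ideal of $\Sub(X)$ and let $S\in\Sub(X)\setminus\Delta$. There are a
model $N$ and $b\in N(S)$ such that $b\notin N(T)$ for all $T\in\Delta$.
\end{proposition}

\begin{proof}
In $\bE/X$, call $g:B\to X$ good if $\im g\notin\Delta$, and take the covers of $B$ as
its tasks. Goodness passes from domains to codomains since $\Delta$ is downward closed.
Consider a system of good objects $g_j:B_j\to X$ and a cover of $B_i$. For $j\ge i$, its
pullback covers $B_j$. By~\eqref{eq:cover}, some member of this pullback is good, since
$\Delta$ is closed under finite joins. Hence $K_j\ne\emptyset$.

Lemma~\ref{lem:refine} now gives a system with $g_0:S\hookrightarrow X$, and
Lemma~\ref{lem:model} gives a model $N$. Let $b\in N(S)$ be the class of $g_0$. If
$b\in N(T)$, then $\im g_j\le T$ for some $j$, so $T\notin\Delta$.
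\end{proof}

\section{The Representation Theorem}\label{sec:rep}

A \emph{modal transformation} from a model $M$ to a model $N$ is a subfunctor
$R\subseteq M\times N$ such that, for all $Y$ and all $T\in\Sub(Y)$:
\begin{enumerate}
\item[(R1)] $R$ preserves finite products, i.e.\ $R(1)\ne\emptyset$ and $R$ is closed
under pairing;
\item[(R2)] if $(c,d)\in R(Y)$, $c\in M(T)$ and $d\in N(T)$, then $(c,d)\in R(T)$;
\item[(R3)] if $(c,d)\in R(Y)$ and $d\in N(T)$, then $c\in M(\Diamond T)$.
\end{enumerate}
Since equalizers are subspaces, (R2) makes $R$ preserve them. So $R$ is lex, and this is
the notion defined in~\cite[\S4]{GM}.

Let $\bG(\bE,\cM)$ be the graph with the models as vertices and the modal transformations
as edges. The \emph{evaluation} $ev(X)$ of an object $X$ has the set $M(X)$ at the vertex
$M$ and the relation $R(X)$ at the edge $R$. An arrow $f$ acts at $M$ by $M(f)$.

\begin{theorem}[Ghilardi--Marqu\`es]\label{thm:main}
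The functor $ev:\bE\to\Rel^{\bG(\bE,\cM)}$ is a modal morphism and an
$\cM$-conservative embedding.
\end{theorem}

The graph is large. To make it small, one may keep only the models with values among the
subsets of $\kappa$, since the models built above have size at most $\kappa$. The proof is
the same, and it needs one more lemma.

\begin{lemma}\label{lem:pair}
Let $M,N$ be models and let $a\in M(X)$, $b\in N(X)$ satisfy
\begin{equation}\label{eq:succ}
b\in N(V)\ \Rightarrow\ a\in M(\Diamond V)\qquad\text{for all }V\in\Sub(X).
\end{equation}
Then $(a,b)$ belongs to the modal transformation
\[
R(Y)=\{(f(a),f(b))\mid U\in\Sub(X),\ a\in M(U),\ b\in N(U),\ f:U\to Y\}.
\]
\end{lemma}

\begin{proof}
The arrows $1_X$ and $X\to1$ give $(a,b)\in R(X)$ and $R(1)\ne\emptyset$. Composition
shows that $R$ is a subfunctor. Arrows defined on $U$ and $U'$ can be paired on
$U\wedge U'$, whence (R1). Now take $f:U\to Y$ as in the formula, with $f(b)\in N(T)$.
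Then $V=f^*T$ is a subspace of $X$ containing $b$. If also $f(a)\in M(T)$, then $V$
contains $a$, and the restriction $V\to T$ of $f$ proves (R2). In any case
$a\in M(\Diamond_XV)$ by~\eqref{eq:succ}. Since
\[
U\wedge\Diamond_XV=\Diamond_Uf^*T\le f^*\Diamond T
\]
by \eqref{S} and \eqref{C}, we get $f(a)\in M(\Diamond T)$, which is (R3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Limits, factorizations and joins.} Models and modal transformations are lex, so
$ev$ is lex. It preserves $\cE$ and finite joins because each model does. It preserves
$\cM$ by (R2).

\textbf{Conservativity.} If $S\hookrightarrow X$ in $\cM$ is not invertible, then $\top$
is outside the ideal $\{T\mid T\le S\}$. Proposition~\ref{prop:avoid} gives a model $N$
with $N(S)\ne N(X)$.

\textbf{The modality.} The inclusion $\Diamond\,ev(S)\le ev(\Diamond S)$ is (R3).
Conversely, let $S\in\Sub(X)$ and $a\in M(\Diamond S)$. As $\Diamond$ and $M$ preserve
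finite joins,
\[
\Delta=\{V\in\Sub(X)\mid a\notin M(\Diamond V)\}
\]
is an ideal, and $S\notin\Delta$. Proposition~\ref{prop:avoid} gives $N$ and $b\in N(S)$
satisfying~\eqref{eq:succ}. By Lemma~\ref{lem:pair}, some edge relates $a$ to $b$. Hence
$a\in(\Diamond\,ev(S))_M$.
\end{proof}

\section{Adding Quotients}\label{sec:quot}

A \emph{class of quotients} is a class $\cQ\subseteq\cE$ such that
\begin{equation}\tag{Q}\label{Q}
\Diamond S\le\exists_{q\times1_Z}\Diamond(q\times1_Z)^*S
\end{equation}
for every $q:W\to Y$ in $\cQ$, every $Z$ and every $S\in\Sub(Y\times Z)$. The quotients
of $\Rel^{\bG}$ are the arrows that are surjective both on the sets $X_\alpha$ and on
the relations $X_k$. These definitions come from~\cite[\S6]{GM}, where the next theorem
is proved under the assumption that each $\Sub(X)$ is Boolean.

\begin{theorem}\label{thm:quot}
For every small modal category $(\bE,\cM)$ with a class of quotients $\cQ$, there are a
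graph $\bG$ and an $\cM$-conservative modal morphism $\bE\to\Rel^{\bG}$ that preserves
quotients.
\end{theorem}

\begin{lemma}\label{lem:pb}
If $q':W'\to Z$ is a pullback of a quotient, then
$\Diamond S\le\exists_{q'}\Diamond q'^*S$ for all $S\in\Sub(Z)$.
\end{lemma}

\begin{proof}
Let $q'$ be the pullback of $q\in\cQ$ along $h:Z\to Y$. The arrow
$m=(h,1_Z):Z\to Y\times Z$ is a split mono, so it is in $\cM$. Moreover $q'$ is the
pullback of $\bar q=q\times1_Z$ along $m$; let $m'\in\cM$ be the remaining side of this
square. By \eqref{S}, \eqref{Q}, the stability of images, and \eqref{S} again,
\[
\Diamond S=m^*\Diamond\exists_mS
\le m^*\exists_{\bar q}\Diamond\bar q^*\exists_mS
=\exists_{q'}m'^*\Diamond\exists_{m'}q'^*S
=\exists_{q'}\Diamond q'^*S.\qedhere
\]
\end{proof}

View models as first-order structures, with a sort for each object and a function symbol
for each arrow. Being a model is then a first-order property. We use two standard facts.
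Every structure has a $\kappa^+$-saturated elementary extension, which can be taken of
size at most $2^\kappa$ if the structure has size at most
$\kappa$~\cite[Lemma~5.1.4]{CK}. In a $\kappa^+$-saturated structure, at most $\kappa$
subsets of a sort that are definable with parameters and have the finite intersection
property have a common element.

We say that $R$ \emph{respects quotients} if $R(q)$ is surjective for all $q\in\cQ$.

\begin{lemma}\label{lem:joint}
Let $M$ be a $\kappa^+$-saturated model, $S\in\Sub(X)$ and $a\in M(\Diamond S)$. There are
a model $N$ of size at most $\kappa$, an element $b\in N(S)$ and a modal transformation
$R\subseteq M\times N$ that respects quotients and contains $(a,b)$.
\end{lemma}

\begin{proof}
Consider the category of pairs $p=(g:B\to Z,\ c\in M(Z))$. An arrow $p'\to p$ consists of
$\beta:B'\to B$ and $\zeta:Z'\to Z$ with $g\circ\beta=\zeta\circ g'$ and $\zeta(c')=c$.
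Pullbacks are computed componentwise. Call $p$ good if
\[
c\in M(\Diamond\im g).
\]
Goodness passes from $p'$ to $p$, since
$\Diamond\im g'\le\Diamond\zeta^*\im g\le\zeta^*\Diamond\im g$ by~\eqref{C}.

\textbf{The tasks.} We give $p$ at most $\kappa$ tasks, of three kinds:
\begin{enumerate}
\item[(a)] for a cover $(Y_k\to B)$, the arrows $(Y_k\to Z,c)\to p$;
\item[(b)] for $U\in\Sub(Z)$ with $\im g\le U$ and $c\in M(U)$, the single arrow
$(B\to U,c)\to p$;
\item[(c)] for a pullback $q:W\to Z$ of a quotient, the arrows
$(B\times_ZW\to W,w)\to p$, where $w\in M(W)$ and $q(w)=c$.
\end{enumerate}
To check the hypothesis of Lemma~\ref{lem:refine}, take a system of good objects
$p_j=(g_j:B_j\to Z_j,c_j)$ and pull a task on $p_i$ back to $p_j$.

In case (a) we get the objects $(B_j\times_{B_i}Y_k\to Z_j,c_j)$. One of them is good
by~\eqref{eq:cover}, since $\Diamond$ and $M$ preserve finite joins. In case (b) we get
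$(B_j\to U_j,c_j)$, where $U_j\in\Sub(Z_j)$ is the pullback of $U$. It is good
by~\eqref{S}. These tasks are finite, so nothing more is needed for them.

In case (c) we get the objects
$(B_j\times_{Z_i}W\to Z_j\times_{Z_i}W,(c_j,w))$. Let $q_j:Z_j\times_{Z_i}W\to Z_j$ be the
projection. By the stability of images, $K_j$ may be identified with
\[
\{w\in M(W)\mid q(w)=c_i\text{ and }(c_j,w)\in M(\Diamond q_j^*\im g_j)\}.
\]
This set is definable with parameters, and it is non-empty by Lemma~\ref{lem:pb} applied
to $q_j$ and $\im g_j$. As the $K_j$ decrease, saturation gives a common element.

\textbf{Construction of $N$ and $R$.} Let $(p_i)$ be the system given by
Lemma~\ref{lem:refine} for $p_0=(S\hookrightarrow X,a)$. By (a) and
Lemma~\ref{lem:model}, $N=\varinjlim_i\bE(B_i,-)$ is a model. Let $d_i\in N(Z_i)$ be the
class of $g_i$, and put $b=d_0\in N(S)$ and
\[
R(Y)=\{(f(c_i),f(d_i))\mid i\in I,\ f:Z_i\to Y\}.
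\]
This is a subfunctor containing $(a,b)$. Transitions send $(c_j,d_j)$ to $(c_i,d_i)$, so
the index representing a pair can always be increased. Directedness then gives (R1).

Suppose that $f(d_i)\in N(T)$. Increasing $i$, we may assume $\im g_i\le f^*T$. Then
$c_i\in M(\Diamond f^*T)\subseteq M(f^*\Diamond T)$, which is (R3). If also
$f(c_i)\in M(T)$, then $f^*T$ defines a task of kind (b). So some composite
$Z_j\to Z_i\to Y$ factors through $T$, which gives (R2).

Finally, let $q:W\to Y$ be a quotient and let $f:Z_i\to Y$. The pullback of $q$ along $f$
defines a task of kind (c). So some composite $Z_j\to Z_i\to Y$ equals $q\circ f'$, and
$R(q)$ sends $(f'(c_j),f'(d_j))$ to $(f(c_i),f(d_i))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
Let the vertices of $\bG$ be the $\kappa^+$-saturated models with values among the subsets
of $2^\kappa$. Let its edges be the modal transformations that respect quotients. As
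before, evaluation preserves finite limits, $\cE$, $\cM$ and finite joins, and
$\Diamond\,ev(S)\le ev(\Diamond S)$. It preserves quotients by the choice of the edges.

Each model $N$ given by Proposition~\ref{prop:avoid} or Lemma~\ref{lem:joint} embeds
elementarily into a vertex $N'$. For $d\in N(Y)$ we have $d\in N'(T)$ iff $d\in N(T)$.
Hence Proposition~\ref{prop:avoid} still yields $\cM$-conservativity. For the same reason,
the functor $R\subseteq M\times N\subseteq M\times N'$ of Lemma~\ref{lem:joint} satisfies
(R2) and (R3) relative to $N'$, so it is an edge. This gives
$ev(\Diamond S)\le\Diamond\,ev(S)$.
\end{proof}

\begin{remark}
The morphisms of Boolean modal quasi-pretoposes in~\cite[\S6]{GM} are the modal morphisms
that preserve quotients. So Theorem~\ref{thm:quot} also contains the representation
theorem proved there for quasi-pretoposes.
\end{remark}

\section{Conclusion and Further Questions}\label{sec:concl}

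Both representation theorems follow from Deligne's refinement and a few lines of modal
reasoning. We end with three comments.
\begin{enumerate}
\item Saturation enters Lemma~\ref{lem:joint} only through the tasks of kind (c). For
$\cQ=\emptyset$ the lemma therefore holds for every model $M$. This gives a second proof
that $ev$ preserves $\Diamond$, which does not use Lemma~\ref{lem:pair}.
\item Theorem~\ref{thm:quot} suggests studying modal quasi-pretoposes without negation. We
have not examined which of the structural results of~\cite[\S6]{GM} survive there.
\item For $S4$ one wants edges that compose, and~\cite[\S8]{GM} points out that (R2) is an
obstacle to this. Our constructions produce one edge at a time and do not address that
problem.
\end{enumerate}

\end{document}
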